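# The largest Stone adjunction for ordered locales, and when its point axiom is equational

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and van der Schaaf proved an adjunction between preordered spaces with open cones and enough points, and ordered locales satisfying an axiom (P) that refers to points. They asked whether the first restriction on points can be removed, and whether (P) can be replaced by an axiom on opens.

We remove the enough-points hypothesis, strictly weaken the open cone condition and (P), and obtain a strictly larger duality. We prove that the resulting adjunction is the largest possible one. We then show that, on a first-countable sober space, (P) is equivalent to join preservation and two Frobenius inequalities if and only if every closed subspace is Baire. This gives dualities whose localic side does not mention points. For arbitrary locales, we prove that no universal or positive axioms can replace (P).

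## 1. Setting and previous results

We work in ZFC. An *ordered space* is a topological space with an arbitrary preorder. Ordered spaces and continuous monotone maps form a category **OTop**. An ordered space has *open cones* if ↑U and ↓U are open for every open U. It has *enough points* if it maps onto its sobrification.

An *ordered locale* [1] is a locale X with a preorder ⊴ on its frame 𝒪X such that Uᵢ ⊴ Vᵢ for all i implies ⋁Uᵢ ⊴ ⋁Vᵢ. Its *cones* are

$$uU=\bigvee\{V: U\trianglelefteq V\},\qquad dU=\bigvee\{V:V\trianglelefteq U\}.$$

We use three facts from [1].

- The cones are closure operators.
- A locale map f is a morphism of ordered locales exactly when $uf^*\le f^*u$ and $df^*\le f^*d$. We call the resulting category **OLoc**.
- There is a functor pt: **OLoc** → **OTop**, where the points are ordered by

$$x\preceq y\iff \forall U\,(x\in \operatorname{pt}U\Rightarrow y\in \operatorname{pt}uU)\ \text{ and }\ \forall V\,(y\in \operatorname{pt}V\Rightarrow x\in \operatorname{pt}dV).\tag{1}$$

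Any two closure operators u, d on a frame are the cones of an ordered locale: put U ⊴ V when U ≤ dV and V ≤ uU. We may therefore treat ordered locales as triples (X, u, d).

Write X⁺ and X⁻ for the sets of fixed points of u and d. A locale map f: X → Y is a morphism exactly when $f^*(Y^\pm)\subseteq X^\pm$. Moreover, ⪯ is the largest preorder for which pt W is an upset for all W ∈ X⁺ and a downset for all W ∈ X⁻.

Axiom (P), in one of the equivalent forms given in [1], is

$$\uparrow\operatorname{pt}U=\operatorname{pt}uU,\qquad \downarrow\operatorname{pt}U=\operatorname{pt}dU\qquad\text{for all }U.\tag{P}$$

Call an ordered space *separated* if, whenever x ≰ y, some open upset contains x but not y, or some open downset contains y but not x. Every pt X is separated. For spaces with open cones this is the "T₀-ordered" condition of [1].

**Theorem (Heunen–van der Schaaf [1]; see also [2]).** *The functor S ↦ (𝒪S, ↑, ↓) is left adjoint to pt, between spaces with open cones and enough points and ordered locales satisfying (P). It restricts to an equivalence between sober separated spaces with open cones and spatial ordered locales satisfying (P).*

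Later work has gone in three directions.

**Conic frames.** The works [2, 3, 4] study cones that preserve all joins and satisfy

$$uU\wedge V\le u(U\wedge dV),\qquad dV\wedge U\le d(V\wedge uU).\tag{F}$$

These generalise the conjugate operators of Jónsson and Tarski [5]. Following [4], we call such an ordered locale *conic*. Every space with open cones gives a conic locale, so every spatial ordered locale satisfying (P) is conic. Van der Schaaf [4] proves that every conic frame comes from a *localic* relation with open cones. He identifies the remaining obstacle to returning to spaces: the relation on points is not guaranteed to have open cones.

**Ad-frames.** Goubault-Larrecq [6] gives an adjunction for all ordered spaces by replacing ordered locales with ad-frames. These carry a second, completely distributive lattice, which for a space is the lattice of all upsets. That theorem concerns a different category and does not determine the range of the ordered-locale adjunction.

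**Modal frames.** Hilken [7] and Collinson [8] give dualities for modal frames, using p-morphisms in place of monotone maps. They prove existence of points in spectral cases.

## 2. New results

An ordered space S has **open hulls** if every open U lies in a least open upset uU and a least open downset dU. Put HS = (𝒪S, u, d).

Open cones imply open hulls, and in that case H is the functor of [1]. Let **OTop**ₕ be the full subcategory of spaces with open hulls. Let **OLoc**ₕ be the full subcategory of those X for which pt X has open hulls. It contains every X satisfying (P).

Call X **order-spatial** if it is spatial, pt W is an upset only when W ∈ X⁺, and pt W is a downset only when W ∈ X⁻.

**Theorem A.**

1. *There is an adjunction H ⊣ pt between **OTop**ₕ and **OLoc**ₕ. In particular, it covers all spaces with open cones, with no hypothesis on points.*
2. *It restricts to an equivalence between sober separated spaces with open hulls and order-spatial ordered locales.*
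3. *It is the largest extension of the adjunction of [1]. Precisely, let F ⊣ G be any adjunction between full subcategories 𝒜 ⊆ **OTop** and ℬ ⊆ **OLoc**. Suppose that 𝒜 contains all sober spaces with open cones, and that F is naturally isomorphic to H on these. Then 𝒜 ⊆ **OTop**ₕ, ℬ ⊆ **OLoc**ₕ, F ≅ H and G ≅ pt.*

A space is *completely Baire* if in every closed subspace, countable intersections of dense open sets are dense.

**Theorem B.** *For a first-countable sober space S, the following are equivalent.*

- (a) *S is completely Baire.*
- (b) *Every conic ordered locale with frame 𝒪S satisfies (P).*
- (c) *For every conic ordered locale with frame 𝒪S, the space of points has open cones.*

*If S is T₁, they are also equivalent to:*

- (d) *Every conic ordered locale with frame 𝒪S lies in **OLoc**ₕ.*

*First countability cannot be omitted: some Stone space satisfies (a) but none of (b), (c), (d).*

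The $G_\delta$ subspaces of locally compact sober spaces are sober and completely Baire [9]. Hence (P) is equivalent to being conic on every completely metrisable space, every quasi-Polish space, and every first-countable locally compact sober space. This includes all spacetime manifolds.

For an ordered locale X, let $R_X$ be the sublocale of X × X given by the relations

$$W\otimes1\le 1\otimes W\quad(W\in X^+),\qquad 1\otimes W\le W\otimes 1\quad(W\in X^-).$$

This follows the idea of the construction in [4]. Call X **effective** if, in $R_X$, the first inequality holds only for W ∈ X⁺ and the second only for W ∈ X⁻. This condition does not mention points.

**Corollary C.** *The functors H and pt give equivalences between:*

1. *separated quasi-Polish spaces with open cones, and countably presented conic ordered locales;*
2. *separated quasi-Polish spaces with open hulls, and countably presented effective ordered locales.*

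To discuss possible axioms, form terms from variables, finite meets, arbitrary joins, u and d. Atomic formulas are equations. The relation ⊴ of a space is expressed by U ≤ dV and V ≤ uU, so it needs no separate symbol.

- A *positive* sentence is built from equations by arbitrary conjunctions, disjunctions and quantifiers.
- A *universal* sentence is the universal closure of an arbitrary, possibly infinitary, Boolean combination of equations. Here we also allow infinite meets and Heyting implication in terms.
- A *countable universal* sentence is a universal sentence using only finite meets, countable joins, u, d and countable Boolean connectives.

**Theorem D.**

1. *Let Γ be a class of sentences, each universal or positive, that hold in HS for all sober S with open cones. Then Γ has a spatial model whose space of points does not have open cones. In particular, Γ cannot replace (P).*
2. *A countable universal sentence holds in HS for all quasi-Polish S with open cones if and only if it holds in all conic ordered locales.*

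Part 2 says that no countable universal axiom valid for spaces with open cones adds anything to the conic axioms.

To my knowledge these results are new. Describing order by open upsets and downsets is an idea from biframe theory [10]. The implication (a) ⇒ (b) uses Baire category to produce points, in the manner of Heckmann [11] and of Chen's fibrewise arguments for quasi-Polish spaces [12].

## 3. Proof of Theorem A

Let S be any ordered space and X any ordered locale. Continuous maps g: S → pt X correspond to frame maps $g^*:\mathcal OX\to\mathcal OS$, where $g^*W=g^{-1}(\operatorname{pt}W)$. By the description of ⪯ in terms of X⁺ and X⁻,

$$g\text{ is monotone}\iff g^*\text{ sends }X^+\text{ to upsets and }X^-\text{ to downsets}.\tag{2}$$

### Parts 1 and 2

If S has open hulls, then (HS)⁺ and (HS)⁻ are its open upsets and open downsets. These are preserved by preimages under continuous monotone maps, so H is a functor. By (2), the classical bijection restricts to a natural bijection

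$$\mathbf{OLoc}(HS,X)\cong\mathbf{OTop}(S,\operatorname{pt}X)\qquad(S\in\mathbf{OTop}_h,\ X\in\mathbf{OLoc}).\tag{3}$$

In particular, the unit η: S → pt HS is monotone. If pt W is an upset of pt HS, then W = η⁻¹(pt W) is an upset of S, and likewise for downsets. Thus **every HS is order-spatial**.

If X is order-spatial, then W ↦ pt W is a frame isomorphism carrying X⁺ onto the open upsets of pt X and X⁻ onto the open downsets. So pt X has open hulls, namely pt uU and pt dU, and the counit H pt X → X is an isomorphism.

It follows that H lands in **OLoc**ₕ, which proves part 1. It also follows that the counit is invertible exactly at the order-spatial objects.

The unit η is a homeomorphism exactly when S is sober. It reflects the order exactly when S is separated. Every adjunction restricts to an equivalence between the objects with invertible unit and those with invertible counit. This proves part 2.

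### Part 3

Let 𝒯 be the category of sober spaces with open cones. For X ∈ ℬ and T ∈ 𝒯 we have natural bijections

$$\mathbf{OTop}(T,GX)\cong\mathbf{OLoc}(HT,X)\cong\mathbf{OTop}(T,\operatorname{pt}X).$$

Taking T to be a point gives a bijection φ: GX → pt X, natural in X. By naturality in T, the displayed bijection is composition with φ. So a function g: T → GX is a morphism if and only if φg is.

Taking T to be the discrete two-element chain shows that φ is an order isomorphism.

Next consider a net $(y_i)_{i\in I}$ and a point y in GX. After replacing I by I × ℕ, no index belongs to all tails. Let T = I ∪ {∞}, where the points of I are isolated and the tails, together with ∞, are basic neighbourhoods of ∞. This space is Hausdorff, so with the equality order it lies in 𝒯. The net converges to y exactly when the map i ↦ yᵢ, ∞ ↦ y is continuous. Hence φ preserves and reflects convergence. Therefore G ≅ pt.

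Now let S ∈ 𝒜 and Y = FS. The unit gives a morphism e: S → pt Y such that f ↦ pt(f)∘e is a bijection

$$\mathbf{OLoc}(Y,HT)\to\mathbf{OTop}(S,\operatorname{pt}HT)\qquad(T\in\mathcal T).\tag{4}$$

Let Σ₀, Σ₊, Σ₋ be the Sierpiński space {0,1}, with {1} open, ordered respectively by the full relation, by 0 < 1, and by 1 < 0. All three lie in 𝒯. By (2), the right side of (4) for these spaces is, respectively, the set of opens, of open upsets, and of open downsets of S.

In particular, there is a morphism Y → HΣ₀, which forces 0 ∈ Y⁺ ∩ Y⁻. The left side of (4) is therefore, respectively, 𝒪Y, Y⁺ and Y⁻. In each case the bijection is $e^*$.

So $e^*$ is a frame isomorphism carrying Y⁺ and Y⁻ onto the open upsets and downsets of S. Consequently S has open hulls and FS ≅ HS. This isomorphism is natural by uniqueness of adjoints. Finally, for X ∈ ℬ, the space pt X ≅ GX ∈ 𝒜 has open hulls. ∎

### The enlargement is strict

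Each of the following spaces belongs to the equivalence of Theorem A but lies outside the adjunction of [1].

**Domains.** Let S be sober and ordered by specialisation, with a least element and no greatest element. For example, take a pointed continuous dcpo without a top, in its Scott topology. Every open is an upset, and the only open downsets are ∅ and S. So S is separated and has open hulls. If it had open cones, then ↓U = S for each nonempty open U. Any two nonempty opens would then meet, and sobriety would give a greatest element.

**A Hausdorff example.** Preorder ℝ by the equivalence relation with classes (−∞,0] and (0,∞). The open upsets, and also the open downsets, are ∅, (0,∞) and ℝ. This space is separated and has open hulls, but ↑(−2,−1) = (−∞,0] is not open.

Section 6.1 gives a space S₀ with open cones such that pt HS₀ lacks open cones. So the enough-points hypothesis cannot simply be deleted from the theorem of [1].

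## 4. Completely Baire spaces

For a space S and a conic pair u, d on 𝒪S, define ⪯ on S by (1), reading pt U as U.

**Proposition 1.** *If S is first-countable and completely Baire, then ↓V = dV and ↑V = uV for every open V.*

*Proof.* By symmetry it suffices to treat d. The inclusion ↓V ⊆ dV is immediate from (1).

Fix x ∈ S. Let G be the union of all opens V with x ∉ dV, and put C = S∖G. Since d preserves joins, x ∉ dG. Hence, for every open V,

$$x\in dV\iff V\cap C\ne\varnothing.\tag{5}$$

Let U be an open neighbourhood of x, and let V be an open set meeting C. By (5) and (F),

$$x\in dV\cap U\subseteq d(V\cap uU).$$

By (5) again, V ∩ uU meets C. Thus uU ∩ C is dense and open in C.

Now suppose x ∈ dV, and let (Uₙ) be a base of open neighbourhoods of x. Since C is Baire, there is a point

$$y\in V\cap C\cap\bigcap_n uU_n.$$

Then y ∈ uU for every open U containing x. Every open V′ containing y meets C, so x ∈ dV′ by (5). Hence x ⪯ y, and x ∈ ↓V. ∎

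This proves (a) ⇒ (b) in Theorem B. The implications (b) ⇒ (c) ⇒ (d) are immediate.

**Proof of Corollary C.** We use two published results. Countably presented locales are spatial, and up to isomorphism they are exactly the locales of quasi-Polish spaces (Heckmann [11], who credits spatiality to Fourman and Grayson). Quasi-Polish spaces are second-countable, sober and completely Baire (de Brecht [13]).

For part 1, if S is quasi-Polish with open cones, then HS is countably presented and conic. Conversely, a countably presented conic X is spatial and satisfies (P) by Proposition 1. So pt X is a separated quasi-Polish space with open cones, and X ≅ H pt X. Now restrict Theorem A(2).

For part 2, let X be countably presented, with a countable base 𝔅. Each W ∈ X⁺ is the join of the elements uB with B ∈ 𝔅 and B ≤ W. The same holds for X⁻ and d. Hence $R_X$ is cut out of X × X by countably many relations. It is therefore countably presented, and so spatial.

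The points of $R_X$ are the pairs x ⪯ y. So W⊗1 ≤ 1⊗W holds in $R_X$ exactly when pt W is an upset, and dually for downsets. Thus X is effective exactly when it is order-spatial. Again restrict Theorem A(2). ∎

## 5. The Baire condition is necessary

### 5.1 A construction

**Lemma 2.** *Let S be a space, C a closed set, and A, B open sets. Let Z ⊆ C be closed and nowhere dense in S. For x ∈ A let Nₓ ⊆ C be closed, with Nₓ = C when x ∉ C. Assume:*

- (i) *A ∩ B ∩ C = ∅ and B ∩ C ≠ ∅.*
- (ii) *Either A ⊆ C, or B ∩ C has empty interior in S.*
- (iii) *Every open set meeting A ∩ C contains a point x ∈ A ∩ C with Nₓ nowhere dense in C.*
- (iv) *There is a point a ∈ A with Nₐ = ∅, and a sequence zₖ ∈ A ∩ Z converging to a.*
- (v) *For each k and each y ∈ B ∩ C, there is an open U with zₖ ∈ U ⊆ A and y ∈ Nₓ for all x ∈ U.*

*Then 𝒪S has a conic pair of closure operators for which (S, ⪯) lacks open cones. If S is T₁, then (S, ⪯) also lacks open hulls.*

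*Proof.* Define union-preserving maps on 𝒪S by

$$\alpha U=\bigcup_{x\in U\cap A}(B\setminus N_x),\qquad
\beta V=\begin{cases}A&\text{if }V\text{ meets }B\cap C,\\ A\setminus Z&\text{if }V\text{ meets }B\text{ but not }B\cap C,\\ \varnothing&\text{if }V\text{ misses }B.\end{cases}$$

If U meets A, then αU ⊇ B∖C. If U misses A ∩ C, then αU ⊆ B∖C.

*Step 1: ααU ⊆ αU and ββV ⊆ βV.* We may assume that U meets A and V meets B. By (i), αU misses A ∩ C, so ααU ⊆ B∖C ⊆ αU. Similarly βV misses B ∩ C, so ββV ⊆ A∖Z ⊆ βV.

In the next two steps we again assume that U meets A and V meets B, since otherwise the left sides are empty.

*Step 2: αU ∩ V ⊆ α(U ∩ βV).* If V meets B ∩ C, the right side is αU. Otherwise the left side lies in B∖C. In that case U ∩ βV = (U ∩ A)∖Z is nonempty, so the right side contains B∖C.

*Step 3: βV ∩ U ⊆ β(V ∩ αU).* There are three cases.

- If V misses B ∩ C, then V ∩ B ⊆ αU, so the right side is βV.
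- If V meets B ∩ C and U meets A ∩ C, then V ∩ αU meets B ∩ C by (iii). So the right side is A.
- If U misses A ∩ C, then A ⊄ C. By (ii), V meets B∖C, so V ∩ αU meets B. The right side then contains A∖Z, which contains U ∩ A.

Put uU = U ∪ αU and dV = V ∪ βV. By Step 1 these are join-preserving closure operators. By Step 2,

$$uU\cap V\subseteq (U\cap V)\cup\alpha(U\cap\beta V)\subseteq u(U\cap dV).$$

Step 3 gives the other half of (F) in the same way.

*Step 4: ↓B is not open.* Pick b ∈ B ∩ C. For open U ∋ a we have αU = B, and for open V ∋ b we have βV = A. So a ⪯ b, and a ∈ ↓B.

On the other hand, zₖ ⪯ y fails for every y ∈ B:

- If y ∉ C, take V = B∖C. Then y ∈ V, while dV = (B∖C) ∪ (A∖Z) omits zₖ.
- If y ∈ C, take U as in (v). Then y ∉ αU, and y ∉ U by (i). So y ∉ uU.

Thus ↓B contains a but no zₖ, and is not open.

*Step 5: the T₁ case.* Suppose zₖ ⪯ y with y ≠ zₖ. Then y ∈ u(S∖{y}), so y ∈ B, contradicting Step 4. Hence S∖{zₖ} is an open downset, and it contains B by (i). A least open downset containing B would therefore contain a and omit every zₖ. This is impossible because zₖ → a. ∎

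### 5.2 The converse implications of Theorem B

Let S be first-countable and sober, but not completely Baire. We verify the hypotheses of Lemma 2. This shows that (c) fails, and that (d) fails if S is T₁.

There are a closed set C, a nonempty relatively open M ⊆ C, and closed sets

$$\varnothing=K_0\subseteq K_1\subseteq\cdots\subseteq C,$$

each nowhere dense in C, with M ⊆ ⋃Kₙ. If M has nonempty interior in S, replace M by that interior. So M is either open in S or has empty interior.

Call a nonempty relatively open subset of M a *piece*. Write sat(x) for the intersection of all open neighbourhoods of x.

**Claim 1.** *Every piece W contains two disjoint pieces.*

Otherwise W is irreducible, so its closure is cl{x} for some x ∈ C. Since W is relatively open and meets cl{x}, it contains x. Thus x ∈ Kₙ for some n, and W ⊆ cl{x} ⊆ Kₙ. This contradicts nowhere density.

**Claim 2.** *Every piece W contains a point z such that sat(z) contains no piece.*

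Suppose not. Note that sat(x) ∩ C ⊆ W for x ∈ W, and that no piece lies inside any Kₙ. Starting from x₀ ∈ W, we can therefore choose

$$x_{n+1}\in(\operatorname{sat}(x_n)\cap W)\setminus K_{n+1}.$$

An open set containing xₙ contains all later terms. So the closure of the sequence is irreducible, and equals cl{x} for some x ∈ C. As before x ∈ W, so x ∈ Kₙ for some n ≥ 1. Then xₙ ∈ cl{x} ⊆ Kₙ, a contradiction.

**The sets A and B.** By Claim 1, choose opens A and B whose traces on C are disjoint pieces. If M is open in S, take A and B to be the pieces themselves. Then (i) and (ii) hold.

**The points a and zₖ.** Fix a ∈ A ∩ C and a decreasing base (Uₖ) of open neighbourhoods of a in the subspace A ∩ C. After passing to a subsequence, the closures cl Uₖ are either strictly decreasing or constant.

- In the first case, put Wₖ = Uₖ∖cl Uₖ₊₁.
- In the second case, use Claim 1 repeatedly to find pairwise disjoint pieces Pₖ ⊆ U₀, and put Wₖ = Pₖ ∩ Uₖ. This is nonempty because Uₖ is dense in U₀.

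In both cases the Wₖ ⊆ Uₖ are pairwise disjoint pieces. None contains a, since every relative neighbourhood of a contains all but finitely many of them. Choose zₖ ∈ Wₖ as in Claim 2. Then zₖ → a.

**The set Z.** Let Z be the closure of {zₖ : k ∈ ℕ}. By disjointness, Z ∩ Wₖ ⊆ cl{zₖ}, and this closure lies in some Kₙ.

Suppose a nonempty relatively open O ⊆ C were contained in Z. It would contain some zₖ, and O ∩ Wₖ would be a piece inside some Kₙ, which is impossible. So Z is nowhere dense in C, and hence in S.

**The sets Nₓ.** Let $(U_{k,n})_n$ be a decreasing base of open neighbourhoods of zₖ in Wₖ. With min ∅ = ∞, define

$$h(x)=\begin{cases}\min\{n:x\notin U_{k,n}\}&x\in W_k,\\ 0&x\in (A\cap C)\setminus\bigcup_kW_k,\\ \infty&x\in A\setminus C.\end{cases}$$

Put $K_\infty=C$ and $N_x=K_{h(x)}$. Since h(a) = 0, condition (iv) holds.

For (iii), suppose that an open U meets A ∩ C and that h = ∞ on U ∩ A ∩ C. Then U meets some Wₖ, and U ∩ Wₖ is a piece contained in sat(zₖ). This contradicts the choice of zₖ.

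For (v), a point y ∈ B ∩ C lies in some Kₙ with n finite. The set $U_{k,n}\cup(A\setminus C)$ is an open neighbourhood of zₖ in S, and h > n on it. So y ∈ Nₓ throughout this neighbourhood.

All hypotheses of Lemma 2 hold.

### 5.3 A Stone space counterexample

Give [0,ω₁] the order topology. Let A be the one-point compactification of ℕ × [0,ω₁], with added point a. Let $B=[0,\omega_1]^{\mathbb N}$, and put S = C = A ⊔ B. This is a Stone space, so it is completely Baire.

Put zₖ = (k,ω₁), Z = {a} ∪ {zₖ : k ∈ ℕ}, Nₐ = ∅, and

$$N_{(k,\xi)}=\{y\in B:\text{no coordinate of }y\text{ lies strictly between }\xi\text{ and }\omega_1\}.$$

The set Z is closed and nowhere dense, the sets Nₓ are closed, and (i), (ii), (iv) are clear.

For ξ < ω₁ the set $N_{(k,\xi)}$ is nowhere dense, since a basic open of B restricts only finitely many coordinates. The points (k,ξ) with ξ < ω₁ are dense in A. This gives (iii).

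Given y ∈ B, choose γ < ω₁ above all countable coordinates of y. Then $y\in N_{(k,\xi)}$ for every ξ ∈ (γ,ω₁]. This gives (v).

By Lemma 2, condition (d) fails for S, and hence so do (b) and (c). This completes the proof of Theorem B. ∎

## 6. Proof of Theorem D

### 6.1 No universal or positive replacement for (P)

Let D be the set of dyadic rationals in (0,1), with the Euclidean topology. Let N = {1,2,…} have the cofinite topology. Its sobrification is $\widehat N=N\cup\{\infty\}$, whose nonempty opens are the complements of finite subsets of N.

Define $\ell:(0,1)\to\widehat N$ by ℓ(m/2ⁿ) = n for odd m, and ℓ(t) = ∞ for t ∉ D. The fibres over N are finite and nonempty. Every open interval contains non-dyadic points and points of every sufficiently large finite level. Hence ℓ and its restriction D → N are continuous open surjections.

Consider three ordered spaces, where D′ is a second copy of D. We list only the strict comparabilities.

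| Space | Order |
|---|---|
| S₀ = D ⊔ N | q < ℓ(q) |
| S₁ = D ⊔ D′ | q < r′ when ℓ(q) = ℓ(r) |
| S₂ = (0,1) ⊔ $\widehat N$ | t < ℓ(t) |

All three have open cones, because ℓ and its restriction are continuous and open. The spaces S₁ and S₂ are sober, so HS₁ and HS₂ satisfy Γ.

**HS₀ is a subalgebra of HS₁.** The map p = id ⊔ ℓ: S₁ → S₀ is a continuous open surjection. So p⁻¹ is injective and commutes with interiors. It therefore preserves all joins, all meets and Heyting implication.

It also preserves cones. It suffices to check this on opens U ⊆ D and V ⊆ N. We have

$$p^{-1}({\uparrow}U)=U\cup(\ell^{-1}\ell U)'={\uparrow}p^{-1}U,\qquad p^{-1}({\downarrow}V)=\ell^{-1}V\cup(\ell^{-1}V)'={\downarrow}p^{-1}V.$$

The remaining cones fix U, V and their preimages. Universal sentences pass to subalgebras, so HS₀ satisfies the universal members of Γ.

**HS₀ is a quotient of HS₂.** The subspace S₀ ⊆ S₂ is both an upset and a downset. So restriction 𝒪S₂ → 𝒪S₀ is a surjective frame map commuting with both cones. Positive sentences pass to homomorphic images, so HS₀ satisfies the positive members of Γ.

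**The points of HS₀ lack open cones.** The underlying space of pt HS₀ is $D\sqcup\widehat N$. For q ∈ D we have q ⪯ ℓ(q), since the unit is monotone.

However, q ⪯ ∞ fails. For V = N∖{ℓ(q)} we have ∞ ∈ pt V but q ∉ dV. Hence ${\uparrow}D\cap\widehat N=N$, which is not open in $\widehat N$. This proves part 1.

### 6.2 Completeness of the conic axioms

One direction of part 2 holds because spaces with open cones give conic locales. For the other, suppose that a countable quantifier-free formula φ fails under some assignment in a conic X. We make it fail in a countably presented conic locale. By Corollary C, this suffices.

Only countably many subterms occur in φ. Choose a countable bounded sublattice L ⊆ 𝒪X that contains their values and is closed under u and d.

Choose a countable set J of pairs (a,E), with a ∈ L, E ⊆ L and a = ⋁E in 𝒪X. Require it to contain (0,∅) and every join evaluated in φ, and to be closed under

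$$(a,E)\mapsto(a\wedge b,\ E\wedge b)\ \ (b\in L),\qquad (a,E)\mapsto(ua,u[E]),\qquad (a,E)\mapsto(da,d[E]).$$

This is possible because all these operations preserve joins.

A *J-ideal* is a downset I ⊆ L such that (a,E) ∈ J and E ⊆ I imply a ∈ I. By [14, II.2.11], the J-ideals form the frame freely generated by the meet-semilattice L subject to the joins in J. This frame is countably presented. Each principal downset [a] is a J-ideal. The map a ↦ [a] is injective, and it preserves finite meets and the joins in J.

Let ũI be the J-ideal generated by u[I]. By closure of J, the preimage under u of a J-ideal is a J-ideal. Taking this preimage is right adjoint to ũ, so ũ preserves joins. Also ũ[a] = [ua]. Define d̃ in the same way.

The closure laws and (F) hold on principal downsets. Both sides of each law preserve joins in each variable, so the laws hold on all J-ideals. We have obtained a countably presented conic ordered locale.

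Assign [a] to each variable previously assigned a. By induction, each subterm of φ that had value b now has value [b]. By injectivity, every equation in φ keeps its truth value. So φ still fails. ∎
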